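\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}
\newcommand{\nn}{\nonumber}
\newcommand{\one}[1]{\mathbf{1}_{#1}}

\title{Topology of black hole thermodynamics: Beyond the four universal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black holes, regarded as defects of an off-shell free energy, have been sorted into four universal classes and a growing list of subclasses, all with topological number $W=0$ or $\pm1$. We show that this restriction fails, already in vacuum general relativity, when several conserved charges fluctuate. For the Myers-Perry and Kerr-AdS black holes we obtain $W$ in closed form in every dimension $D$, for every choice of fixed angular momenta and fixed angular velocities. In odd dimensions $|W|$ reaches $(D-3)/2$, so the topological number is unbounded. The same calculation gives $W=3$ and $W=-2$ for the static black holes of gauged STU supergravity in four and five dimensions. In the grand canonical ensemble the new classes carry two integers $(b,\nu)$: at all but finitely many temperatures there are at least $b$ black holes with exactly $\nu$ thermodynamic negative modes, and this bound is attained. The four known classes are recovered for slowly rotating reservoirs. All results are analytic and follow from one mass formula shared by these solutions.
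\end{abstract}

\maketitle

\section{Introduction}
\label{secIntro}

The work of Bekenstein and Hawking gave black holes an entropy and a temperature \cite{Bekenstein,Hawking}. Their phase structure has since proved to be very rich, especially in anti-de Sitter (AdS) space \cite{HawkingPage,Kubiznak}. It is natural to ask which of its features are independent of the details of a solution.

Topology supplies one answer. Wei, Liu, and Mann identified black holes with the zeros of a vector field built from the off-shell free energy, and summed their winding numbers into a topological number $W$ \cite{WLM22}. The limits of the temperature for the smallest and largest horizons then lead to four classes \cite{WLM24},
\begin{equation}
 W^{1-},\quad W^{0+},\quad W^{0-},\quad W^{1+},\label{four}
\end{equation}
with $W=-1,0,0,1$. This scheme is the central result of the review by Wei and Liu \cite{Review}.

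The scheme has been refined by allowing finite limiting temperatures and by recording the order in which branches appear \cite{Novel,AiWu,Wan,Yin1,Yin2}. It has been applied to rotating black holes \cite{WuKerr,WuKerrAdS,Zhu,Tian}, to gauged supergravity \cite{WuSTU,Yin2}, and to different ensembles \cite{Gogoi}. All classes found in these works have $|W|\leq1$. (A total charge $-2$ has been reported for a different vector field, whose zeros are critical points \cite{Hazarika}.) The reason is that $W$ is computed from a function of one variable on an interval, whose zeros have alternating slopes \cite{WuProj}. Nam extended the definition to the gradient of the free energy in several state variables, and again found $0$ and $\pm1$ for the Reissner-Nordstr\"om (RN) and Kerr-Newman families \cite{Nam}.

In this paper we show that the list (\ref{four}) is the beginning of an infinite one. Consider the Kerr-AdS black hole in $D\geq4$ dimensions at fixed temperature and angular velocities. Let $k\geq1$ of the $|\Omega_i|$ exceed the inverse AdS radius, which in flat space just means that they are nonzero. We find
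\begin{equation}
 W=(-1)^{n}\binom{k-1}{n-1},\qquad n=\lfloor D/2\rfloor-1,\label{headline}
\end{equation}
at every temperature. With all rotations turned on, the Myers-Perry black holes in $D=5,7,9,11,\dots$ thus have $W=-1,2,-3,4,\dots$. Values with $|W|>1$ also occur in four and five dimensions, in gauged STU supergravity.

Several local ingredients of our analysis are known. These are the ultraspinning regime \cite{EmparanMyers}, the negative modes of the thermodynamic Hessian of rotating black holes \cite{Dias1,Dias2,Dolan1,Dolan2}, and the thermodynamic instability of R-charged black holes \cite{CveticGubser,GubserMitra}. What we add is the global count of all equilibrium states, for arbitrary unequal spins or charges.

We first set up the topological number in several variables. We then derive a mass formula common to all the solutions considered, and use it to find the branches of the defect curve and their winding numbers. From these we obtain the classification and the behavior at high and low temperature. We close with a discussion of the scope of the results.

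\section{Topological number and negative modes}
\label{secNumber}

Let a family of black holes be parametrized by the entropy $S>0$ and real charges $J_1,\dots,J_N$, with
\begin{equation}
 dM=TdS+\sum_i\Omega_i\,dJ_i .
\end{equation}
We set $G=1$ and keep the AdS radius $\ell$ fixed. An ensemble is specified by a subset $O\subset\{1,\dots,N\}$. We prescribe $\Omega_i$ for $i\in O$, and $J_i$ for $i\notin O$. The off-shell free energy and its vector field are \cite{WLM22,Nam}
\begin{equation}
 \mathcal{F}=M-\frac{S}{\tau}-\sum_{i\in O}\Omega_iJ_i,\qquad \phi=\nabla\mathcal{F},\label{F}
\end{equation}
where $\tau>0$ and the gradient is taken in $S$ and the $J_i$ with $i\in O$. The zeros of $\phi$ are the black holes with $T=1/\tau$ and the prescribed $\Omega_i$ and $J_i$.

A nondegenerate zero has winding number $w=(-1)^{\mu}$, where $\mu$ is the number of negative eigenvalues, or negative modes, of the Hessian of $\mathcal{F}$. When the set of zeros is compact, $W$ is the Brouwer degree of $\phi$ on a neighborhood of it. This degree does not change with $\tau$ as long as the zeros remain in a fixed compact set. If all zeros are nondegenerate, then
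\begin{equation}
 W=\mathcal{P}(-1),\qquad \mathcal{P}(t)=\sum_{\rm zeros}t^{\mu}.
\end{equation}

For $O=\emptyset$ this is the number of Ref.~\cite{WLM22}, since the auxiliary component $-\cot\Theta\csc\Theta$ used there has a single zero, with positive slope. In general \cite{Nam},
\begin{equation}
 \det{\rm Hess}\,\mathcal{F}=\frac{T}{C}\,
 \det\left(\frac{\partial\Omega_i}{\partial J_l}\Big|_S\right)_{i,l\in O},\label{det}
\end{equation}
where $C$ is the heat capacity in the ensemble. The usual rule $w={\rm sgn}\,C$ therefore holds whenever the last determinant is positive. We will see that this factor is needed for the total to be conserved.

We use two standard consequences of the additivity of inertia under Schur complements. Below, $\one{E}$ equals $1$ if the condition $E$ holds and $0$ otherwise.

(i) Suppose that for each $u$ a smooth function $H(u,v)$ has a unique critical point $v(u)$ in the variables $v$, with $H_{vv}$ positive definite. Then the critical points of $H(u,v)$ and of $H(u,v(u))$ correspond one to one, with the same numbers of negative and zero modes.

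(ii) For nonzero $h_\alpha$ and $\eta$, consider
\begin{equation}
 \sum_\alpha h_\alpha\xi_\alpha^2-\eta\Big(\sum_\alpha\xi_\alpha\Big)^2,\qquad
 \Delta=\sum_\alpha\frac1{h_\alpha}-\frac1\eta.\label{rankone}
\end{equation}
This quadratic form is degenerate exactly when $\Delta=0$. Otherwise its number of negative modes is
\begin{equation}
 \mu=\#\{\alpha:h_\alpha<0\}+\one{\Delta>0}-\one{\eta<0}.\label{inertia}
\end{equation}
To see this, border ${\rm diag}(h_\alpha)$ with a row and a column of ones and the corner entry $1/\eta$. Eliminating the corner leaves the form (\ref{rankone}), while eliminating the diagonal block leaves $-\Delta$.

\section{A common mass formula}
\label{secMass}

We now show that each family in Table~\ref{tabFamilies} has a mass of the form
\begin{eqnarray}
 M=\min_{L}\sum_{\alpha=1}^{d}\left[\frac{S}{4\pi}\Big(\frac1{L_\alpha}+g^2L_\alpha\Big)
 +\frac{\pi J_\alpha^2}{SL_\alpha}\right],\label{mass}\\
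 L_\alpha>0,\qquad L_1L_2\cdots L_d=\gamma S^{\delta}.\label{constraint}
\end{eqnarray}
Here $J_\alpha=0$ for $\alpha>N$, and $\gamma$ is a positive constant.

\begin{table}[b]
\begin{tabular}{lccccc}\hline\hline
Family & $N$ & $d$ & $\delta$ & $g$ & $n$\\\hline
Myers-Perry & $\lfloor\frac{D-1}{2}\rfloor$ & $D-2$ & $1$ & $0$ & $\lfloor\frac D2\rfloor-1$\\
Kerr-AdS & $\lfloor\frac{D-1}{2}\rfloor$ & $D-2$ & $1$ & $1/\ell$ & $\lfloor\frac D2\rfloor-1$\\
STU, $D=4$ & $4$ & $4$ & $-2$ & $1/(2\ell)$ & $3$\\
STU, $D=5$ & $3$ & $3$ & $-1$ & $1/\ell$ & $2$\\\hline\hline
\end{tabular}
\caption{Data of the mass formula (\ref{mass}), and $n=\lceil(d-\delta)/2\rceil$. In every row, $N\leq n+1$ and $d-N-\delta=n-1$.}\label{tabFamilies}
\end{table}

In the variables $\ln L_\alpha$, the constraint (\ref{constraint}) is a hyperplane. The sum in (\ref{mass}) has a positive definite Hessian and tends to infinity along this hyperplane. The minimizer is therefore unique and smooth in $(S,J)$. It is characterized by
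\begin{equation}
 \frac{1+(2\pi J_\alpha/S)^2}{L_\alpha}-g^2L_\alpha=2p,\qquad\alpha=1,\dots,d,\label{lagrange}
\end{equation}
with a common multiplier $p$.

\subsection{Myers-Perry and Kerr-AdS black holes}

Write $D=2N+1+\epsilon$ with $\epsilon\in\{0,1\}$. These solutions \cite{MyersPerry,GLPP} have a horizon radius $r>0$ and rotation parameters $a_i$, with $\Xi_i=1-g^2a_i^2>0$. The mass parameter $m$ satisfies
\begin{equation}
 2m=V(r)\equiv r^{\epsilon-2}(1+g^2r^2)\prod_i(r^2+a_i^2).
\end{equation}
After eliminating $m$, the quantities that obey the first law are \cite{GPP}
\begin{eqnarray}
 S&=&\frac{\omega}{4}r^{\epsilon-1}\prod_i\frac{r^2+a_i^2}{\Xi_i},\nn\\
 J_i&=&\frac{S(1+g^2r^2)}{2\pi r}\frac{a_i}{\Xi_i},\label{kerr}\\
 M&=&\frac{S(1+g^2r^2)}{2\pi r}\Big(\sum_i\frac1{\Xi_i}-\frac{1-\epsilon}{2}\Big),\nn
\end{eqnarray}
where $\omega$ is the area of the unit $(D-2)$-sphere. Put $a_\alpha=0$ for $N<\alpha\leq d$, and define
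\begin{equation}
 L_\alpha=\frac{r^2+a_\alpha^2}{r\,\Xi_\alpha},\qquad p=\frac{1-g^2r^2}{2r}.\label{Lkerr}
\end{equation}
Then $\prod L_\alpha=4S/\omega$, and (\ref{lagrange}) follows from the identity
\begin{eqnarray}
 &&r^2\Xi^2+(1+g^2r^2)^2a^2-g^2(r^2+a^2)^2\nn\\
 &&\qquad=(r^2+a^2)(1-g^2r^2)\,\Xi .
\end{eqnarray}
By (\ref{lagrange}), the sum in (\ref{mass}) equals $\frac{S}{2\pi}\sum_\alpha(p+g^2L_\alpha)$. Since
\begin{equation}
 p+g^2L_\alpha=\frac{1+g^2r^2}{2r}\Big(\frac{2}{\Xi_\alpha}-1\Big),
\end{equation}
this is the mass in (\ref{kerr}). For $D=4$, the minimization reproduces the neutral Christodoulou-Ruffini formula and its AdS version \cite{Christodoulou,Caldarelli}.

Each pair $(S,J)$ comes from exactly one pair $(r,a)$. Indeed, given the minimizer, we must take $r=L_d$, and the second line of (\ref{kerr}) then fixes a unique $a_i$ with $\Xi_i>0$. The left side of (\ref{lagrange}) is strictly decreasing in $L_\alpha$. Hence the minimizer coincides with (\ref{Lkerr}), and the entropy is $S$.

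Finally, $T$ is a positive multiple of $V'(r)$, and $\ln V$ is convex in $\ln r$. If $T>0$, then $r$ is the largest root of $V=2m$. Thus every zero of $\phi$ describes an event horizon.

\subsection{STU black holes}

The static black holes of gauged STU supergravity carry $d=4$ electric charges in $D=4$ and $d=3$ in $D=5$ \cite{DuffLiu,Behrndt}. Their parameters are $m>0$ and $q_i\geq0$. Put $y=r^{D-3}$, $R_i=y+q_i$, and $Z=\ell^{-2}\prod R_i$. Then \cite{CGKP}
\begin{eqnarray}
 &&2m=y+\frac Zy,\qquad S=\frac\omega4\Big(\prod_iR_i\Big)^{1/2},\nn\\
 &&M=2\lambda\sum_i(m+q_i),\label{stu}
\end{eqnarray}
where $\lambda=1/8$ for $D=4$ and $\lambda=\pi/8$ for $D=5$. The charges are constant multiples of $e_i=\pm\sqrt{q_i(q_i+2m)}$. We define
\begin{equation}
 g=\frac{16\pi\lambda}{\omega\ell},\qquad J_i=\frac{2\lambda e_i}{g},\qquad
 L_i=\frac{4\pi\lambda R_i}{g^2S}.
\end{equation}
Then $\prod L_i\propto S^{2-d}$, and the $i$-th term of (\ref{mass}) becomes $\lambda[R_i+(e_i^2+Z)/R_i]$. Equation (\ref{lagrange}) requires $R_i-(e_i^2+Z)/R_i$ to be independent of $i$. The horizon equation gives
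\begin{equation}
 e_i^2+Z=R_i\,(q_i+2m-y).
\end{equation}
So the common value is $2y-2m$, and the $i$-th term is $2\lambda(m+q_i)$, as required.

Conversely, given $(S,J)$ and the minimizer, let $y>0$ be the unique number for which $y-Z/y$ equals the common value. Put $2m=y+Z/y$ and $q_i=R_i-y$. Then $R_i-Z/R_i\geq y-Z/y$ gives $q_i\geq0$, and $q_i(q_i+2m)=e_i^2$. At fixed $q_i$, the function $y+Z/y$ is convex in $y$, and $T$ has the sign of its derivative. Once more, $T>0$ selects the event horizon.

In this normalization $\Omega_i=g\Phi_i$, where $\Phi_i=e_i/R_i$ is the electric potential in units of its supersymmetric value. For Kerr-AdS, $|\Omega_i|=g$ is the Hawking-Reall bound \cite{HawkingReall}.

\section{Features of the defect curve}
\label{secCurve}

Fix an ensemble and define
\begin{eqnarray}
 &&K=\{i\in O:|\Omega_i|>g\},\qquad k=|K|,\nn\\
 &&I=\{i\notin O:J_i\neq0\},\qquad s=|I|.
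\end{eqnarray}
The grand canonical ensemble has $s=0$. We allow any $s$ for the rotating black holes, and take $s=0$ for the STU black holes. Thus $s>0$ implies $\delta=1$.

Put $c_\alpha=g^2-\Omega_\alpha^2$ for $\alpha\in O$, and $c_\alpha=g^2$ otherwise. Put $j_\alpha=2\pi J_\alpha/S$ for $\alpha\in I$, and $j_\alpha=0$ otherwise. For $i\in K$ let $\kappa_i=\sqrt{-c_i}$. When $k\geq1$, we label the charges so that $1\in K$ and $\kappa_1$ is the largest of the $\kappa_i$.

\subsection{Branches}

Insert the sum in (\ref{mass}) into (\ref{F}) without minimizing, and regard $S$ as the function of $L$ given by (\ref{constraint}). Minimizing the result over $L$ at fixed $S$ returns $\mathcal{F}$. Minimizing it instead over the $J_i$ with $i\in O$ gives
\begin{equation}
 U(L)=\frac{S}{4\pi}\sum_\alpha\Big(\frac{1+j_\alpha^2}{L_\alpha}+c_\alpha L_\alpha\Big)-\frac S\tau .\label{U}
\end{equation}
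By fact (i), $U$ and $\mathcal{F}$ have the same critical points, with the same numbers of negative and zero modes. The equations $\partial U/\partial\ln L_\alpha=0$ are equivalent to
\begin{eqnarray}
 &&\frac{1+j_\alpha^2}{L_\alpha}-c_\alpha L_\alpha=2p,\label{curve}\\
 &&\frac{2\pi}{\tau}=2\pi T=\sum_\alpha p_\alpha-\delta p,\qquad p_\alpha\equiv\frac1{L_\alpha}-p.\label{T}
\end{eqnarray}
The first equation defines the defect curve, and the second gives the temperature along it.

For $\alpha\notin K$, Eq.~(\ref{curve}) has at most one positive root,
\begin{equation}
 \frac1{L_\alpha}=\frac{p+\sqrt{p^2+c_\alpha(1+j_\alpha^2)}}{1+j_\alpha^2}.\label{root1}
\end{equation}
For $i\in K$, it requires $p\geq\kappa_i$ and then has two,
\begin{equation}
 \frac1{L_i}=p\pm\sqrt{p^2-\kappa_i^2}.\label{root2}
\end{equation}
Let $A\subset K$ be the set of indices with the minus sign. If $s=0$, the pair $(A,p)$ determines the state explicitly. If $s>0$, we must still solve $\gamma S=\prod L_\alpha(p,S)$. The right side is positive and nonincreasing in $S$, so there is exactly one solution. It is continuous in $p$, and smooth in the interior of the range of $p$.

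The defect curve thus consists of $2^k$ branches. For $k\geq1$ each is parametrized by $p\geq\kappa_1$, and different branches can meet only at $p=\kappa_1$. For $k=0$ there is one branch, on which $p$ is any real number if all $c_\alpha>0$, and $p>0$ otherwise. For the rotating black holes, Eq.~(\ref{Lkerr}) shows that $p_i$ has the sign of $r^2-a_i^2$. So $A$ lists the planes in $K$ that spin rapidly.

\subsection{Winding numbers}

Let $\ln L_\alpha$ vary by $x_\alpha$, so that $\ln S$ varies by $X=\delta^{-1}\sum x_\alpha$. Each term of $U$ is an exponential in these variables. At a zero, the Hessian of $U$ multiplied by $2\pi/S$ is therefore
\begin{eqnarray}
 \mathcal{H}&=&\frac12\sum_\alpha\Big(c_\alpha L_\alpha+\frac{j_\alpha^2}{L_\alpha}\Big)(X+x_\alpha)^2\nn\\
 &&+\frac12\sum_\alpha\frac{(X-x_\alpha)^2}{L_\alpha}-2\pi TX^2.
\end{eqnarray}
We substitute $1/L_\alpha=p_\alpha+p$, $c_\alpha L_\alpha-j_\alpha^2/L_\alpha=p_\alpha-p$, and Eq.~(\ref{T}). This gives
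\begin{equation}
 \mathcal{H}=\sum_\alpha p_\alpha x_\alpha^2-\delta pX^2+\sum_{i\in I}\frac{j_i^2}{L_i}(X+x_i)^2.\label{hess}
\end{equation}

Take $p>0$, and $p>\kappa_1$ if $k\geq1$. Define
\begin{equation}
 h_\alpha=p_\alpha+\frac{j_\alpha^2}{L_\alpha},\qquad \theta_\alpha=1-\frac{p_\alpha}{h_\alpha}.
\end{equation}
For $\alpha\notin I$, we have $\theta_\alpha=0$ and $h_\alpha=p_\alpha=\pm\sqrt{p^2+c_\alpha}$, with the minus sign exactly on $A$. For $i\in I$, we have $h_i=p+g^2L_i\geq p$ and $\theta_i>0$. The change of variables $\xi_\alpha=x_\alpha+\theta_\alpha X$ is invertible, because $\sum\xi_\alpha=(\delta+\sum\theta_\alpha)X$. It brings (\ref{hess}) to the form (\ref{rankone}), with
\begin{equation}
 \eta=\frac{\delta p-\sum\theta_\alpha p_\alpha}{(\delta+\sum\theta_\alpha)^2}.\label{eta}
\end{equation}

If $s=0$, then $\eta=p/\delta$ and $dp_\alpha/dp=p/p_\alpha$. Along a branch we get
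\begin{equation}
 2\pi T'(p)=\sum_\alpha\frac{p}{p_\alpha}-\delta=p\,\Delta.\label{Tprime}
\end{equation}
By fact (ii), a zero is degenerate exactly when $T'=0$, and otherwise
\begin{equation}
 \mu=|A|+\one{T'>0}-\one{\delta<0}\qquad(s=0).\label{index}
\end{equation}

\subsection{Asymptotic behaviors}
\label{secEnds}

We return to general $s$, fix a branch $A$, and let $p\to\infty$. Define
\begin{equation}
 \sigma_A=d-\delta-2s-2|A|,
\end{equation}
which is positive exactly when $|A|\leq n-s-1$.

For $\alpha\notin I$ we have $p_\alpha=\pm p+O(1/p)$. The corresponding $L_\alpha$ is of order $p$ on $A$ and of order $1/p$ elsewhere. Suppose that $s>0$. For $i\in I$, Eq.~(\ref{root1}) gives
\begin{equation}
 L_i\leq\frac{1+j_i^2}{2p},\qquad \frac1{L_i}\leq\frac{2p}{j_i^2}+\frac{g}{|j_i|}.\label{bounds}
\end{equation}
The constraint and the first bound imply
\begin{equation}
 S\leq{\rm const}\cdot p^{2|A|-d}\,(1+S^{-2})^s.\label{Sbound}
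\end{equation}
Since $|A|+s\leq N$ and $2N\leq d+1$, the power of $p$ is at most $1-2s<0$. Hence $S\to0$. The second bound then gives $1/L_i=O(pS^2+S)=o(p)$, so $p_i/p\to-1$. If $\sigma_A=0$, the power in (\ref{Sbound}) is $-2s-1$. In that case $S=O(1/p)$ and $p_i=-p+O(1/p)$.

Inserting these estimates into (\ref{T}), we obtain for every $s\geq0$
\begin{equation}
 \frac{2\pi T}{p}\to\sigma_A,\qquad\text{and}\quad T\to0\ \text{ if }\ \sigma_A=0.\label{ends}
\end{equation}
In particular, no branch tends to a finite positive temperature as $p\to\infty$.

To find the negative modes in this limit, put $u=\sum_{i\in I}p/h_i$, which lies in $[0,s]$. For $i\in I$ we have $\theta_i=1+p/h_i+o(1)$. Therefore
\begin{eqnarray}
 \frac p\eta&=&\delta+s+u+o(1),\nn\\
 \sum_\alpha\frac p{h_\alpha}&=&d-s-2|A|+u+o(1).
\end{eqnarray}
The quantity $u$ cancels in the difference, so $p\Delta\to\sigma_A$. Also, $\eta$ has the sign of $\delta$ for large $p$. On a branch with $\sigma_A>0$, the zeros at large $p$ are thus nondegenerate, with
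\begin{equation}
 \mu=|A|+\one{\delta>0}.\label{endindex}
\end{equation}
If $T'$ vanished at such a zero, the nonzero vector $d\ln L/dp$ would be a zero mode. Hence $T$ increases strictly to infinity at large $p$ on these branches.

\section{Universal topological classifications}
\label{secClasses}

\subsection{Topological numbers}

First let $k\geq1$. When $\tau$ ranges over a compact subset of $(0,\infty)$, Eq.~(\ref{ends}) bounds $p$ at all zeros. The zeros then stay in a compact set, so $W$ is defined for every $\tau$ and is independent of it.

We evaluate $W$ at high temperature. The temperature is bounded above on the branches with $\sigma_A\leq0$, and on bounded ranges of $p$. By Sec.~\ref{secEnds}, for small $\tau$ there is exactly one zero on each branch with $|A|\leq n-s-1$, and there are no others. Equation (\ref{endindex}) gives
\begin{equation}
 \mathcal{P}(t)=t^{\one{\delta>0}}\sum_{a=0}^{n-s-1}\binom ka t^a\qquad(\tau\ \text{small}).\label{highT}
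\end{equation}
We set $t=-1$ and use $\sum_{a=0}^{l}(-1)^a\binom ka=(-1)^l\binom{k-1}{l}$. This proves our first main result.

\emph{For $k\geq1$ and every $\tau>0$, the topological number is $W=(-1)^\nu b$, where}
\begin{equation}
 b=\binom{k-1}{n-s-1},\qquad \nu=n-s-\one{\delta<0}.\label{main}
\end{equation}
Here $b=0$ if $s\geq n$ or $k<n-s$. Equation (\ref{headline}) is the case $\delta=1$, $s=0$. Since $k+s\leq N\leq n+1$, we have $|W|\geq2$ exactly when $k+s=n+1$ and $k\geq3$, and then $|W|=k-1$.

Now let $k=0$, for the rotating black holes. All $c_\alpha$ are nonnegative, so at fixed $S$ the function $U$ is strictly convex in $\ln L$ and has a unique minimum. By fact (i), the problem reduces to the single variable $S$, with $w={\rm sgn}(dT/dS)$. Each $L_\alpha(p,S)$ decreases with $p$ and does not increase with $S$. Hence $S$ decreases strictly with $p$, and it takes all positive values.

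The limit $S\to0$ is $p\to\infty$. There $T\to\infty$ if $s<n$, and $\limsup T\leq0$ if $s\geq n$. The limit $S\to\infty$ is $p\to-\infty$ if all $c_\alpha>0$, and $p\to0$ otherwise. From $2\pi T=\sum1/L_\alpha-(d+1)p$ and (\ref{root1}), the limiting temperature is
\begin{equation}
 T_\infty=\begin{cases}\infty,&\text{all }c_\alpha>0,\\[2pt]
 \frac1{2\pi}\sum_\alpha\sqrt{c_\alpha},&\text{otherwise}.\end{cases}
\end{equation}
Comparing the signs of $T-1/\tau$ at the two ends, we find
\begin{equation}
 W=\one{1/\tau<T_\infty}-\one{s<n}\qquad(k=0,\ 1/\tau\neq T_\infty).\label{kzero}
\end{equation}
Equations (\ref{main}) and (\ref{kzero}) cover all ensembles of the Myers-Perry and Kerr-AdS black holes. The number $W$ depends on the temperature only when $g>0$ and the largest fixed $|\Omega_i|$ equals $g$.

Apart from that borderline case, $k=0$ gives precisely the classes (\ref{four}). Indeed, $T>0$ for $p\leq0$. For $p>0$, Eq.~(\ref{root1}) shows that $1/(pL_\alpha)$ is nonincreasing in $p$ and in $j_\alpha^2$, so $T/p$ is nonincreasing along the branch. The states with $T>0$ thus form an interval $S>S_m$. At its lower end, $T\to\infty$ if $s<n$ and $T\to0$ if $s\geq n$. At its upper end, $T\to0$ in flat space and $T\to\infty$ in AdS. The resulting classes are listed in Table~\ref{tabOld}.

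For $s=1$, these values of $W$ agree with Refs.~\cite{WuKerr,WuKerrAdS}. Note that we hold the conserved $J_i$ fixed. Holding the parameters $a_i$ fixed, as in Ref.~\cite{AiWu}, defines a different curve.

\begin{table}[t]
\setlength{\tabcolsep}{3mm}
\begin{tabular}{lcc}\hline\hline
 & $s<n$ & $s\geq n$\\\hline
Myers-Perry, all fixed $\Omega_i=0$ & $W^{1-}$ & $W^{0+}$\\
Kerr-AdS, all fixed $|\Omega_i|<1/\ell$ & $W^{0-}$ & $W^{1+}$\\\hline\hline
\end{tabular}
\caption{The four known classes in any dimension. Here $s$ is the number of fixed nonzero angular momenta.}\label{tabOld}
\end{table}

\subsection{Topological classifications}

The number $W$ records only the parity of $\mu$. For $s=0$ and $k\geq1$, the value of $\mu$ is also constrained at intermediate temperatures.

On each branch $T(p)$ is an algebraic function, so it has finitely many critical values. We exclude these values of $1/\tau$, and also the values of $T$ at $p=\kappa_1$. The zeros are then nondegenerate and finite in number, and each lies on exactly one branch.

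For $B\subset K\setminus\{1\}$, the branches $B\cup\{1\}$ and $B$ meet at $p=\kappa_1$. Follow the first from $p=\infty$ down to $\kappa_1$, and then the second out to $p=\infty$. Put $\mu_B=|B|-\one{\delta<0}$. By (\ref{index}), every upward crossing of the level $T=1/\tau$ along this path has $\mu=\mu_B+1$. A downward crossing has $\mu=\mu_B$ on $B$, and $\mu=\mu_B+2$ on $B\cup\{1\}$. Let $z_l$ be the number of crossings with $\mu=\mu_B+l$.

By (\ref{ends}), the path starts above the level exactly when $|B|\leq n-2$, and ends above it exactly when $|B|\leq n-1$. Hence
\begin{equation}
 z_1-z_0-z_2=\one{|B|=n-1}.
\end{equation}
The contribution of this path to $\mathcal{P}(t)$ is therefore
\begin{equation}
 t^{\mu_B}\left[\one{|B|=n-1}\,t+(1+t)(z_0+z_2t)\right],
\end{equation}
where $z_0=0$ if $\mu_B<0$. There are $b$ sets $B$ with $|B|=n-1$. Summing over $B$ gives our second main result.

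\emph{For $s=0$, $k\geq1$, and all but finitely many $\tau>0$,}
\begin{equation}
 \mathcal{P}(t)=b\,t^{\nu}+(1+t)\,\mathcal{R}(t),\label{morse}
\end{equation}
\emph{where $\mathcal{R}$ is a polynomial with nonnegative integer coefficients.}

This has the form of the strong Morse inequalities \cite{Milnor}. There are at least $b$ black holes with exactly $\nu$ negative modes, and the remaining ones can be grouped into pairs whose values of $\mu$ differ by one. For $b\geq1$ we denote this class by $W^{(b,\nu)}$. In this notation, $W^{1+}$ and $W^{1-}$ have $(b,\nu)=(1,0)$ and $(1,1)$. Table~\ref{tabNew} lists the classes that occur. It contains two infinite sequences in vacuum gravity.

\begin{table}[t]
\setlength{\tabcolsep}{2mm}
\begin{tabular}{lccc}\hline\hline
Family & $k$ & Class & $W$\\\hline
Rotating, $D=2n+2$ & $n$ & $W^{(1,n)}$ & $(-1)^n$\\
Rotating, $D=2n+3$ & $n$ & $W^{(1,n)}$ & $(-1)^n$\\
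 & $n+1$ & $W^{(n,n)}$ & $(-1)^n n$\\
STU, $D=4$ & $3$ & $W^{(1,2)}$ & $1$\\
 & $4$ & $W^{(3,2)}$ & $3$\\
STU, $D=5$ & $2$ & $W^{(1,1)}$ & $-1$\\
 & $3$ & $W^{(2,1)}$ & $-2$\\\hline\hline
\end{tabular}
\caption{Classes in the grand canonical ensemble. ``Rotating'' covers both Myers-Perry and Kerr-AdS. For $1\leq k<n$ one has $b=W=0$.}\label{tabNew}
\end{table}

The label $\nu$ matters even when $|W|=1$. The doubly spinning Myers-Perry black hole in $D=6$ has $W=1$, the same value as the RN-AdS black hole at fixed charge. Yet it has no locally stable state, because (\ref{Tprime}) gives $T'>0$ on $A=\emptyset$, and (\ref{index}) then gives $\mu\geq1$ on all branches. Its class is $W^{(1,2)}$.

\subsection{Universal thermodynamical behaviors}

The high temperature limit is described exactly by (\ref{highT}). For $n=1$ and $s=0$, it already gives $\mathcal{P}=t=b\,t^\nu$. We now take $n\geq2$, $s=0$, $k\geq1$, and study low temperatures.

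Using $d-N-\delta=n-1$, we write (\ref{T}) as
\begin{eqnarray}
 2\pi T&=&\sum_{i\leq N}p_i+(n-1)p\nn\\
 &&+(d-N)\big(\sqrt{p^2+g^2}-p\big).\label{Tlow}
\end{eqnarray}
Here $p_i>-p$ on $A$, and $p_i\geq0$ elsewhere. On a branch with $|A|\leq n-1$, the temperature is thus positive and tends to infinity. It has a positive minimum, so only branches with $|A|\geq n$ reach low temperatures. There are three cases.

If $k<n$, there is no black hole at low temperature.

If $k=n$, only $A=K$ remains. There (\ref{Tprime}) gives $2\pi T'<d-2n-\delta\leq0$, so there is at most one zero. By (\ref{morse}) there is exactly one, and $\mathcal{P}=t^\nu$.

If $k=n+1$, then $k=N$, $d-\delta=2n$, and $b=n$. Choose the $\Omega_i$ such that
\begin{equation}
 \kappa_1^2>\sum_{i\geq2}\kappa_i^2+(d-N)g^2.\label{hier}
\end{equation}
Let $\psi(v)=p-\sqrt{p^2-v}$. On the branch $A=K\setminus\{l\}$, Eq.~(\ref{Tlow}) reads
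\begin{equation}
 2\pi T=\sum_{i\neq l}\psi(\kappa_i^2)-\psi(\kappa_l^2)-(d-N)\psi(-g^2).\label{Tpsi}
\end{equation}
The function $\psi$ is increasing and convex, with $\psi(0)=0$. It is therefore superadditive for $v\geq0$, and $-\psi(-v)\leq\psi(v)$. With (\ref{hier}), this shows that $T<0$ for $l=1$. On $A=K$ the temperature is no higher, so it is negative there too.

For each of the $n$ values $l\neq1$, the right side of (\ref{Tpsi}) is positive, since $\kappa_1>\kappa_l$. At large $p$ it is a convergent series in $1/p$ that starts with a positive multiple of $1/p$. Each of these branches thus carries exactly one zero at low temperature, with $T'<0$ and $\mu=\nu$. Hence $\mathcal{P}=n\,t^\nu$.

We conclude that (\ref{morse}) is optimal. \emph{For every family, dimension, and $1\leq k\leq N$, there are values of the $\Omega_i$ and an interval of temperatures with exactly $b$ black holes, each with $\nu$ negative modes.}

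The last case also shows that $|W|>1$ is not an artifact of the sign convention. Along a branch,
\begin{equation}
 \frac{d\ln S}{dp}=-\frac1\delta\sum_\alpha\frac1{p_\alpha}=-\frac{d-2|A|}{\delta\,p}+O(p^{-3}).\label{dS}
\end{equation}
For $|A|=n$ this is negative at large $p$, as is $T'$. All $n$ low temperature black holes therefore have $C>0$, and the sum of ${\rm sgn}\,C$ equals $n\geq2$. That sum, however, is not conserved. For the rotating black holes, (\ref{dS}) gives $C<0$ on all branches in (\ref{highT}). In $D=7$, the sum of ${\rm sgn}\,C$ changes from $2$ at low temperature to $-4$ at high temperature, while $W=2$ throughout.

\subsection{Two examples}

Take the Myers-Perry black hole in $D=7$ with $\Omega_1=\Omega_2=\Omega_3=\Omega>0$. Here $p=1/(2r)$, and
\begin{equation}
 2\pi T=p+(3-2|A|)\sqrt{p^2-\Omega^2}.
\end{equation}
All branches start at $2\pi T=\Omega$. The temperature increases for $|A|\leq1$ and decreases for $|A|\geq2$. Equation (\ref{index}) gives
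\begin{equation}
 \mathcal{P}(t)=\begin{cases}t+3t^2,&2\pi T>\Omega,\\ 3t^2+t^3,&0<2\pi T<\Omega,\end{cases}
\end{equation}
and $W=2$ in both ranges. The solution with equal spins gains two negative modes at $a=r$, in agreement with Ref.~\cite{Dias1}. The three other solutions have equal angular velocities but unequal spins.

Next take the STU black hole in $D=4$ with four equal potentials $\Phi>1$. With $\kappa=\sqrt{\Phi^2-1}/(2\ell)$, we have
\begin{equation}
 \pi T=p+(2-|A|)\sqrt{p^2-\kappa^2},
\end{equation}
and in the same way
\begin{equation}
 \mathcal{P}(t)=\begin{cases}1+4t+6t^2,&\pi T>\kappa,\\ 4t^2+t^3,&0<\pi T<\kappa.\end{cases}
\end{equation}
Now $W=3$ in both ranges. The terms $1$ and $t^3$ are the RN-AdS black hole above and below the Gubser-Mitra instability \cite{GubserMitra}. Within Einstein-Maxwell theory only this solution is seen, and it gives $W=1$ \cite{Gogoi,Nam}.

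\section{Discussions and conclusions}
\label{secConclusion}

We have computed the thermodynamic topological number of the Myers-Perry and Kerr-AdS black holes in all dimensions and for all choices of fixed $J_i$ and $\Omega_i$. We have also computed it for the static STU black holes at fixed potentials, at least one of which exceeds the supersymmetric value. Every nonnegative integer occurs as $|W|$, so no finite list of classes covers even vacuum general relativity. The mechanism is that each potential above the threshold $g$ doubles the number of branches of the defect curve. The two endpoints that decide the classes (\ref{four}) are then replaced by $2^k$ ends, and $W$ is a signed count of the ends at infinite temperature.

As in earlier work, $W$ is attached to a family of solutions and an ensemble. Black rings and hairy black holes are not included in the count, and $\mu$ counts only the negative modes within the family. The ensembles with $k\geq1$ have no global minimum of $\mathcal{F}$, a property they share with the Schwarzschild black hole in flat space. Our results therefore concern equilibrium states, whether stable or not.

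Two extensions remain open. We have proved the refined relation (\ref{morse}) only for $s=0$, and we have not treated STU black holes with some nonzero charges held fixed. The mass formula (\ref{mass}) and the Hessian (\ref{hess}) hold in both settings and provide a starting point for them.

\end{document}
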